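\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\LT}{\mathrm{LT}}

\title[A short proof of negative eigenvalue estimates]{A short proof of the negative eigenvalue estimates for the 1D Schr\"odinger operator with measure-potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the two-sided estimates of Fulsche, Nursultanov and Rozenblum for the eigenvalue counting function and the Lieb-Thirring sums of $-\partial^2-\mu$ on $L^2(\R)$, where $\mu\ge0$ is a Radon measure. The upper bound is obtained by making functions vanish at the points that divide the integral of an explicit weight into equal parts. No recursive covering, splitting of point masses or Neumann operators are needed, and the constants improve.
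\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper presents an elementary route to the known two-sided bounds for the negative spectrum of a Sturm-Liouville operator whose potential is a measure.

\subsection{Eigenvalue estimates}
Let $\lambda_\nu$ be the negative eigenvalues of $-\partial^2-V$ on the line, with $V\ge0$. The Lieb-Thirring inequality
\[
\sum_\nu|\lambda_\nu|^\gamma\le C_\gamma\int_\R V^{\gamma+\frac12}\,dx
\]
holds exactly when $\gamma\ge\frac12$; see \cite{FLW}. The endpoint case is due to T.~Weidl \cite{Weidl}. Its sharp form, found by D.~Hundertmark, E.~H.~Lieb and L.~E.~Thomas \cite{HLT}, admits a measure in place of $V$.

\subsection{Singular potentials}
For other exponents, the power of a measure has no obvious meaning. R.~Fulsche, M.~Nursultanov and G.~Rozenblum \cite{FNR} replaced the measure $\mu$ by an average $q_\alpha^*$ of the kind introduced by M.~Otelbaev \cite{Otelbaev}. They bounded the counting function of $\Hb_\mu=-\partial^2-\mu$ from both sides in terms of $q_\alpha^*$, and deduced that
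\[
\sum_\nu|\lambda_\nu|^\gamma\asymp\int_\R (q_\alpha^*)^{\gamma+\frac12}\,dx\qquad\text{for every }\gamma>0.
\]
Related averages occur in the Fefferman-Phong estimates \cite{Fefferman}. Two-sided bounds through the landscape function were obtained in \cite{BFS} for potentials of the Kato class. The recent paper \cite{NR} develops Otelbaev's method for $(-\Delta)^l-\mu$ in dimensions greater than $2l$, a range which excludes the line.

The main work in \cite{FNR} goes into the upper bound. Following \cite{Weidl}, the line is covered recursively by intervals on which the product of length and mass has a prescribed value. To achieve this value, point masses must be shared between neighboring intervals. The lengths are then identified with values of $(q_\alpha^*)^{-1/2}$, a Neumann operator is constructed on each interval, and its spectrum is compared with an explicit one.

We proceed in the opposite order and start from the integral that is to bound the number of eigenvalues. If its value is $W$, then $[W]$ points divide it into equal parts smaller than $1$. An interval that is short and has large mass contributes at least $1$ to the integral, so no such interval fits between these points. One elementary inequality then shows that a function vanishing at these points cannot have low energy. This is Lemma~\ref{lem:weight}. The results of \cite{FNR}, with better constants, are Theorems~\ref{thm:N} and~\ref{thm:LT}.

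Several ingredients come from earlier work. Bounding the number of eigenvalues by the number of linear constraints attached to a partition is the classical method of M.~Birman and M.~Solomyak \cite{BS}; for its one-dimensional form see \cite[Appendix]{Solomyak}, and \cite{Karuhanga} for measures. A grid whose mesh is set by the spectral parameter is used in \cite{FNR,BFS}, and inequality \eqref{osc} below is a variant of a lemma of I.~Brinck \cite{Brinck}. Our lower bound is a streamlined form of the test function argument in \cite{FNR}, and the passage to Lieb-Thirring sums is the same as there. What we contribute is the proof of the upper bound, in which the partition is read off from the final estimate.

The proofs rely only on the representation of closed forms by operators and on the variational principle. Appendix~\ref{app} matches our statements with those of \cite{FNR}.

\section{Preliminaries}
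\subsection{Notation}
We write $\Lc$ for the Lebesgue measure, $|I|$ for the length of an interval $I$, $[W]$ for the integer part of $W$, and $\|\cdot\|$ for the norm in $L^2(\R)$. The closed interval of length $t$ centered at $x$ is
\[
\Delta_x(t)=\Big[x-\frac t2,\,x+\frac t2\Big].
\]
Elements of $H^1(\R)$ are identified with their continuous representatives. If $I$ is a compact interval and $x,y\in I$, then $|f(x)|\le|f(y)|+|I|^{1/2}\|f'\|_{L^2(I)}$. Hence
\begin{equation}\label{osc}
\max_I|f|^2\le 2\min_I|f|^2+2|I|\int_I|f'|^2\,dx .
\end{equation}

\subsection{Formulation of the problem}
Throughout, $\mu$ is a non-negative Radon measure on $\R$ satisfying Brinck's condition
\begin{equation}\label{Brinck}
C_\mu:=\sup_{x\in\R}\mu([x,x+1])<\infty.
\end{equation}
We exclude the trivial case $\mu=0$. Summing \eqref{osc} over consecutive intervals of length $h\le1$ gives $\int|f|^2d\mu\le2C_\mu\big(h\|f'\|^2+h^{-1}\|f\|^2\big)$. Since $h$ may be taken small, the form
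\[
\ab_\mu[f]=\int_\R|f'|^2\,dx-\int_\R|f|^2\,d\mu,\qquad f\in H^1(\R),
\]
is closed and bounded below. Let $\Hb_\mu$ be the corresponding self-adjoint operator.

For $\lambda>0$, let $N(-\lambda,\Hb_\mu)\le\infty$ be the dimension of the spectral subspace of $\Hb_\mu$ for $(-\infty,-\lambda)$. Upper bounds will be proved for the larger subspace belonging to $(-\infty,-\lambda]$, so all results hold with either convention. For $\gamma>0$ we put
\begin{equation}\label{LTdef}
\LT_\gamma(\Hb_\mu)=\gamma\int_0^\infty\lambda^{\gamma-1}N(-\lambda,\Hb_\mu)\,d\lambda .
\end{equation}
This equals $\sum_\nu|\lambda_\nu|^\gamma$ if the negative spectrum is discrete, and is infinite otherwise. Discreteness is not assumed.

\section{Otelbaev's function}
For fixed $x$, the function $t\mapsto t\,\mu(\Delta_x(t))$ is non-decreasing and right-continuous. It tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. Therefore the minimum in the following definition exists.

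\begin{definition}
For $\alpha>0$ and $x\in\R$, set
\[
d_\alpha(x)=\min\{t>0:\ \alpha t\,\mu(\Delta_x(t))\ge1\},\qquad q_\alpha^*(x)=d_\alpha(x)^{-2}.
\]
We call $q_\alpha^*$ \emph{Otelbaev's function} and write $M_\alpha(\lambda)=\{x\in\R:\ q_\alpha^*(x)\ge\lambda\}$.
\end{definition}

By monotonicity in $t$,
\begin{equation}\label{criterion}
d_\alpha(x)\le t\quad\Longleftrightarrow\quad\alpha t\,\mu(\Delta_x(t))\ge1 .
\end{equation}
In particular, $q_\alpha^*(x)=\inf\{t^{-2}:\mu(\Delta_x(t))<(\alpha t)^{-1}\}$, which is the definition used in \cite{FNR}. Also, \eqref{Brinck} gives $\sqrt{q_\alpha^*}\le\max\{1,\alpha C_\mu\}$. We record two more consequences of \eqref{criterion}; compare \cite[Sect.~3]{FNR}.

\begin{lemma}\label{lem:q}
For $x,y\in\R$ and $0<\beta<\alpha$,
\begin{gather}
|d_\alpha(x)-d_\alpha(y)|\le2|x-y|,\label{Lip}\\
q_\beta^*(x)\le q_\alpha^*(x)\le(\alpha/\beta)^2q_\beta^*(x).\label{param}
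\end{gather}
\end{lemma}
\begin{proof}
For $t=d_\alpha(y)+2|x-y|$ we have $\Delta_x(t)\supset\Delta_y(d_\alpha(y))$, so $d_\alpha(x)\le t$ by \eqref{criterion}. By symmetry, \eqref{Lip} follows. Next, $d_\alpha\le d_\beta$ by definition. For $t=(\alpha/\beta)d_\alpha(x)$ we have $\beta t\,\mu(\Delta_x(t))\ge\alpha d_\alpha(x)\,\mu(\Delta_x(d_\alpha(x)))\ge1$, so $d_\beta(x)\le t$.
\end{proof}

\section{Eigenvalue estimates}
\subsection{An auxiliary lemma}
The following statement takes the place of both the covering and the bracketing. It does not involve Otelbaev's function.

\begin{lemma}\label{lem:weight}
Let $\lambda>0$ and $h=\lambda^{-1/2}$. Let $w\ge0$ be a measurable function such that $\int_Iw\,dx\ge1$ for every compact interval $I$ with
\begin{equation}\label{heavy}
|I|\le h\qquad\text{and}\qquad 2|I|\,\mu(I)\ge1 .
\end{equation}
Then $N(-\lambda,\Hb_\mu)\le\int_\R w\,dx$.
\end{lemma}

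\begin{proof}
We may suppose that $W=\int_\R w\,dx$ is finite. Put $n=[W]$. Since the primitive of $w$ is continuous, there is a set $Z$ of $n$ points dividing $\R$ into $n+1$ intervals, on each of which $w$ has integral $W/(n+1)<1$.

The points of $Z\cup h\Z$ divide $\R$ into compact intervals $I$ with disjoint interiors. Each of them has $|I|\le h$ and $\int_Iw\,dx<1$. By the hypothesis on $w$,
\begin{equation}\label{light}
2|I|\,\mu(I)<1 .
\end{equation}

Let $f\in H^1(\R)$, $f\ne0$, vanish on $Z$. On each $I$,
\[
\min_I|f|^2\le\lambda|I|\int_I|f|^2\,dx .
\]
Indeed, if $I$ has an endpoint in $Z$, the left-hand side is zero. If it has none, then $|I|=h$, and the right-hand side is the mean value of $|f|^2$ over $I$. Therefore \eqref{osc} gives
\[
\int_I|f|^2\,d\mu\le\mu(I)\max_I|f|^2\le2|I|\,\mu(I)\int_I\big(|f'|^2+\lambda|f|^2\big)\,dx .
\]
Summing over $I$ and using \eqref{light}, we obtain
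\[
\int_\R|f|^2\,d\mu\le\sum_I\int_I|f|^2\,d\mu<\|f'\|^2+\lambda\|f\|^2 .
\]
(A point mass at a common endpoint is counted twice in the sum, which is harmless.) Thus $\ab_\mu[f]>-\lambda\|f\|^2$.

Every element $f$ of the spectral subspace for $(-\infty,-\lambda]$ lies in $H^1(\R)$ and satisfies $\ab_\mu[f]\le-\lambda\|f\|^2$. Hence the map $f\mapsto f|_Z\in\mathbb{C}^n$ is injective on this subspace, and its dimension is at most $n\le W$.
\end{proof}

\subsection{Two-sided estimate for the spectral distribution function}

\begin{theorem}\label{thm:N}
Let $\mu$ satisfy \eqref{Brinck}. Then, for every $\lambda>0$,
\begin{equation}\label{main}
\sqrt\lambda\,\Lc\big(M_{1/5}(4\lambda)\big)\le N(-\lambda,\Hb_\mu)\le\int_{M_2(\lambda/4)}\min\Big\{2\sqrt{q_2^*(x)},\ \sqrt{\|q_2^*\|_\infty}\Big\}\,dx ,
\end{equation}
where infinite values are allowed.
\end{theorem}

\begin{proof}
Put $h=\lambda^{-1/2}$.

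\textbf{The upper bound.} Let $w$ be the integrand in \eqref{main}, extended by zero outside $M_2(\lambda/4)$. Let $I$ satisfy \eqref{heavy}, and let $c$ be its center. Then $d_2(c)\le|I|$ by \eqref{criterion}, and so $d_2\le2|I|\le2h$ on $I$ by \eqref{Lip}. In terms of $q_2^*$, this gives
\[
\sqrt{\|q_2^*\|_\infty}\ge\frac1{|I|},\qquad 2\sqrt{q_2^*}\ge\frac1{|I|}\ \text{ on }I,\qquad I\subset M_2(\lambda/4).
\]
Thus $w\ge1/|I|$ on $I$, and Lemma~\ref{lem:weight} applies.

\textbf{The lower bound.} Let $x\in M:=M_{1/5}(4\lambda)$. Then $d_{1/5}(x)\le h/2$, which by \eqref{criterion} means that $\mu(\Delta_x(h/2))\ge10/h$. Let $\varphi_x$ be the continuous function which equals $1$ on $\Delta_x(h/2)$, vanishes outside $\Delta_x(h)$, and is linear on the two remaining intervals. Then
\[
\ab_\mu[\varphi_x]+\lambda\|\varphi_x\|^2\le\frac8h-\frac{10}h+\frac1h<0 .
\]
For distinct points $x,y$ of a lattice $\theta+h\Z$, we have $\varphi_x\varphi_y=0$ everywhere and $\varphi_x'\varphi_y'=0$ almost everywhere. Hence the form $\ab_\mu[f]+\lambda\|f\|^2$ is negative definite on the linear span of the functions $\varphi_x$ with $x\in M\cap(\theta+h\Z)$. By the variational principle,
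\[
N(-\lambda,\Hb_\mu)\ge\sum_{k\in\Z}\mathbf 1_M(\theta+kh).
\]
Integration over $\theta\in[0,h)$ yields $hN(-\lambda,\Hb_\mu)\ge\Lc(M)$.
\end{proof}

\subsection{Lieb-Thirring type estimates}

\begin{theorem}\label{thm:LT}
Let $\mu$ satisfy \eqref{Brinck}. Then, for every $\gamma>0$,
\begin{equation}\label{LT}
\frac{\gamma}{\gamma+\frac12}\Big(\frac14\Big)^{\gamma+\frac12}\int_\R(q_{1/5}^*)^{\gamma+\frac12}\,dx\le\LT_\gamma(\Hb_\mu)\le2\cdot4^\gamma\int_\R(q_2^*)^{\gamma+\frac12}\,dx .
\end{equation}
If one of the three quantities is finite, so are the other two.
\end{theorem}

\begin{proof}
Insert \eqref{main} into \eqref{LTdef} and change the order of integration:
\[
\int_\R\int_0^{q_{1/5}^*(x)/4}\gamma\lambda^{\gamma-\frac12}\,d\lambda\,dx\le\LT_\gamma(\Hb_\mu)\le\int_\R2\sqrt{q_2^*(x)}\int_0^{4q_2^*(x)}\gamma\lambda^{\gamma-1}\,d\lambda\,dx .
\]
Evaluating the inner integrals gives \eqref{LT}. The last assertion follows from \eqref{param}.
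\end{proof}

For $\gamma=\frac12$, the lower bound can be written in terms of the total mass. It complements the sharp upper bound $\LT_{1/2}(\Hb_\mu)\le\frac12\mu(\R)$ of \cite{HLT}.

\begin{corollary}\label{cor:half}
If $\mu$ satisfies \eqref{Brinck}, then $\LT_{1/2}(\Hb_\mu)\ge\frac1{120}\,\mu(\R)$.
\end{corollary}

\begin{proof}
Write $\alpha=\frac15$ and $d=d_\alpha$. Letting $t\uparrow d(x)$ in $\alpha t\,\mu(\Delta_x(t))<1$, we find
\[
q_\alpha^*(x)\ge\frac{\alpha}{d(x)}\,\mu\big(\{y:\ |x-y|<d(x)/2\}\big).
\]
If $|x-y|<d(y)/4$, then $\frac12d(y)<d(x)<\frac32d(y)$ by \eqref{Lip}, and in particular $|x-y|<d(x)/2$. So Fubini's theorem gives
\[
\int_\R q_\alpha^*\,dx\ge\alpha\int_\R\frac{d(y)}2\cdot\frac2{3d(y)}\,d\mu(y)=\frac{\mu(\R)}{15}.
\]
By \eqref{LT}, $\LT_{1/2}(\Hb_\mu)\ge\frac18\int_\R q_\alpha^*\,dx$.
\end{proof}

\appendix

\section{Comparison with preceding results}\label{app}
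We check that the above results contain those of \cite{FNR}, using the numbering of its arXiv version. The upper bounds there involve $q_2^*$, as ours do. The lower bounds involve $q_{\alpha_0}^*$ with $\alpha_0=(\pi^2+\frac34)^{-1}<\frac15$, and $q_{\alpha_0}^*\le q_{1/5}^*$ by \eqref{param}.

\subsection{The counting function}
Theorem~4.8 of \cite{FNR} lists three upper bounds for $N(-\lambda,\Hb_\mu)$. With $M=M_2(\lambda/4)$, they are
\[
\sup_M\sqrt{q_2^*}\cdot\Lc(M),\qquad\sqrt{\|q_2^*\|_\infty}\,\Lc(M),\qquad4\int_M\sqrt{q_2^*}\,dx .
\]
If $M$ is empty, \eqref{main} gives $N(-\lambda,\Hb_\mu)=0$. Otherwise $\sup_Mq_2^*=\|q_2^*\|_\infty$, and \eqref{main} gives all three bounds, the last one with $2$ in place of $4$.

Since $N(-\lambda,\Hb_\mu)$ is non-increasing in $\lambda$, \eqref{main} also gives
\begin{equation}\label{lowersup}
N(-\lambda,\Hb_\mu)\ge\sup_{\eta\ge\lambda}\sqrt\eta\,\Lc\big(M_{\alpha_0}(4\eta)\big).
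\end{equation}
The choice $\eta=\lambda$ is the second lower bound of that theorem. If $M'=M_{\alpha_0}(4\lambda)$ is not empty, the choice $4\eta=\inf_{M'}q_{\alpha_0}^*$ has $M_{\alpha_0}(4\eta)=M'$ and yields the first one, $\frac12\inf_{M'}\sqrt{q_{\alpha_0}^*}\cdot\Lc(M')$.

The third lower bound is printed in the arXiv version as $\sup_{\sqrt\eta\ge\lambda}\eta\,\Lc(M_{\alpha_0}(4\eta))$. We read this as a misprint for \eqref{lowersup}, because it cannot hold literally. Indeed, for $\mu=m\delta_0$ there is only one negative eigenvalue, while for large $m$ the choice $\eta=(\alpha_0m)^2/4$ would give the lower bound $\alpha_0m/4$.

\subsection{The Lieb-Thirring sums}
Theorem~\ref{thm:LT} contains \cite[Theorem~4.17]{FNR}, with $q_{1/5}^*$ in place of the smaller function $q_{\alpha_0}^*$ and with the upper constant $4^{\gamma+1}$ halved. Combined with \eqref{param}, it gives
\[
\frac{\gamma}{\gamma+\frac12}\,10^{-2\gamma-1}\int_\R(q_1^*)^{\gamma+\frac12}\,dx\le\LT_\gamma(\Hb_\mu)\le2^{4\gamma+2}\int_\R(q_1^*)^{\gamma+\frac12}\,dx .
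\]
This is \cite[Theorem~4.18]{FNR}, where $2\pi^2+\frac32$ stands in place of $10$ and $2^{4\gamma+3}$ in place of $2^{4\gamma+2}$. Finally, Corollary~\ref{cor:half} contains the lower bound of \cite[Theorem~4.16]{FNR}, whose constant is $\alpha_0/32\approx1/340$. We do not claim that any of our constants is optimal.

\begin{thebibliography}{99}

\bibitem{BFS}
S.~Bachmann, R.~Froese, and S.~Schraven.
\newblock Two-sided Lieb-Thirring bounds.
\newblock arXiv:2403.19023, 2024.

\bibitem{BS}
M.~Birman and M.~Solomyak.
\newblock {\em Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}.
\newblock Amer. Math. Soc. Transl. Ser. 2, vol.~114, 1980.

\bibitem{Brinck}
I.~Brinck.
\newblock Self-adjointness and spectra of Sturm-Liouville operators.
\newblock {\em Math. Scand.}, 7:219--240, 1959.

\bibitem{Fefferman}
C.~Fefferman.
\newblock The uncertainty principle.
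\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 9(2):129--206, 1983.

\bibitem{FLW}
R.~Frank, A.~Laptev, and T.~Weidl.
\newblock {\em Schr\"odinger operators: eigenvalues and Lieb-Thirring inequalities}.
\newblock Cambridge University Press, 2023.

\bibitem{FNR}
R.~Fulsche, M.~Nursultanov, and G.~Rozenblum.
\newblock Negative eigenvalue estimates for the 1D Schr\"odinger operator with measure-potential.
\newblock {\em Ann. Henri Poincar\'e}, 27(2):569--607, 2026. arXiv:2408.05980.

\bibitem{HLT}
D.~Hundertmark, E.~H. Lieb, and L.~E. Thomas.
\newblock A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator.
\newblock {\em Adv. Theor. Math. Phys.}, 2(4):719--731, 1998.

\bibitem{Karuhanga}
M.~Karuhanga.
\newblock Estimates for the number of eigenvalues of two dimensional Schr\"odinger operators lying below the essential spectrum.
\newblock arXiv:1609.08098, 2016.

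\bibitem{NR}
M.~Nursultanov and G.~Rozenblum.
\newblock Negative eigenvalue estimates for polyharmonic Schr\"odinger operators with measure-potentials: the subcritical case.
\newblock arXiv:2607.20098, 2026.

\bibitem{Otelbaev}
M.~Otelbaev.
\newblock Bounds for eigenvalues of singular differential operators.
\newblock {\em Mat. Zametki}, 20(6):859--867, 1976.

\bibitem{Solomyak}
M.~Solomyak.
\newblock On a class of spectral problems on the half-line and their applications to multi-dimensional problems.
\newblock {\em J. Spectr. Theory}, 3:215--235, 2013.

\bibitem{Weidl}
T.~Weidl.
\newblock On the Lieb-Thirring constants $L_{\gamma,1}$ for $\gamma\geq1/2$.
\newblock {\em Comm. Math. Phys.}, 178(1):135--146, 1996.

\end{thebibliography}
\end{document}
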